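\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textit{Step #1: #2.}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cexp}{c-exp}

\title{Partial regularity of optimal transport maps via the duality gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Philippis and Figalli that optimal transport maps, for general costs on $\R^n$ and for the squared distance on a Riemannian manifold, are regular off a closed null set. The point is that, after subtracting a paraboloid, both Kantorovich potentials are subharmonic and their sum is quadratically small.
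\end{abstract}

\maketitle

\section{Introduction}

How regular is an optimal transport map between two regular densities? For the quadratic cost in $\R^n$, Caffarelli \cite{Caf92} showed that the map is smooth when the target is convex, and that it may be discontinuous otherwise. For other costs there is a second obstruction: the condition of Ma, Trudinger, and Wang \cite{MTW} is necessary for continuity \cite{Loe}, and for the squared Riemannian distance it fails as soon as one sectional curvature is negative.

In general, then, one can only ask for regularity away from a small set. This was obtained for the quadratic cost by Figalli \cite{F} and by Figalli and Kim \cite{FK}, and for general costs by De Philippis and Figalli \cite{DF}. (For the quadratic cost and smooth data, a bound on the dimension of the singular set appears in the recent preprint \cite{CLLLW}.)

Two methods of proof are available. In \cite{DF} the potential is compared with solutions of the Monge--Amp\`ere equation with constant right-hand side. This uses \cite{FK}, Caffarelli's theory, Pogorelov's estimates, a comparison principle, and three successive iterations. The variational method of Goldman and Otto \cite{GO} compares the map with the gradient of a harmonic function, by means of an energy competitor with a boundary layer; see also \cite{GHO,KO}. Goldman \cite{Gol} extended it to continuous densities for the quadratic cost. Otto, Prod'homme, and Ried \cite{OPR} extended it to general costs and H\"older densities, using almost-minimality and the harmonic approximation theorem of \cite{GHO}.

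Here we prove the full result of \cite{DF} with none of these tools. For open sets $X,Y\subset\R^n$, the hypotheses on the cost $c:X\times Y\to\R$ are those of \cite{DF}:
\begin{enumerate}
\item[\textbf{(C0)}] $\|c\|_{C^{2,\alpha}(X\times Y)}$ is finite for some $\alpha\in(0,1)$;
\item[\textbf{(C1)}] $D_xc(x,\cdot)$ is one-to-one on $Y$, for each $x\in X$;
\item[\textbf{(C2)}] $D_yc(\cdot,y)$ is one-to-one on $X$, for each $y\in Y$;
\item[\textbf{(C3)}] the matrix $D_{xy}c$ is invertible at each point of $X\times Y$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.3]{DF}}]\label{thm:c}
Let $X,Y\subset\R^n$ be bounded and open, and let $c$ satisfy {\rm\textbf{(C0)}--\textbf{(C3)}}. Let $T$ be the optimal map between continuous probability densities $f$ on $X$ and $g$ on $Y$, both bounded away from zero and infinity. There are relatively closed null sets $\Sigma_X\subset X$ and $\Sigma_Y\subset Y$ with the following properties.
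\begin{enumerate}
\item[(i)] $T$ is a homeomorphism of $X\setminus\Sigma_X$ onto $Y\setminus\Sigma_Y$, and $T,T^{-1}\in C^{0,\beta}_{\loc}$ for all $\beta<1$.
\item[(ii)] Whenever $c\in C^{k+2,\alpha}_{\loc}$ and $f,g\in C^{k,\alpha}_{\loc}$, with $k\ge0$ and $\alpha\in(0,1)$, this homeomorphism and its inverse belong to $C^{k+1,\alpha}_{\loc}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{DF}}]\label{thm:M}
Let $T$ be the optimal map for $c=d^2/2$ between two positive continuous probability densities $f,g$ on a smooth Riemannian manifold $M$. There are closed null sets $\Sigma_X,\Sigma_Y\subset M$ such that {\rm(i)} holds with $X=Y=M$, and the conclusion of {\rm(ii)} holds whenever $f,g\in C^{k,\alpha}_{\loc}$.
\end{theorem}

As usual, $T$ may be modified on a null set, and $M$ is complete and connected, with finite optimal cost, so that $T$ exists. We do not assume that $M$ is compact.

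The idea is best seen for $c(x,y)=-x\cdot y$ and $f=g=1$. Write the convex potential and its Legendre transform as $\frac12|x|^2+a$ and $\frac12|y|^2+b$, with $|a|,|b|\le\e$ in a ball. Both Hessians have determinant one, so the arithmetic--geometric mean inequality gives $\Delta a\ge0$ and $\Delta b\ge0$. On the other hand, the Fenchel--Young inequality gives
\begin{equation}\label{eq:idea}
0\le a+b\le-\nabla a\cdot\nabla b .
\end{equation}
By Caccioppoli's inequality the right-hand side is $O(\e^2)$ in $L^1$. Since $a+b$ is subharmonic, it is $O(\e^2)$ uniformly in a smaller ball. Thus the subharmonic function $a$ is within $O(\e^2)$ of the superharmonic function $-b$, and hence within $O(\e^2)$ of a harmonic function. This argument is unaffected by small perturbations of the cost and of the densities (Lemma \ref{lem:harm}), and one iteration of it yields both (i) and (ii).

We have not found this use of \eqref{eq:idea} in the literature, although its ingredients are classical. The surrounding scheme is borrowed. The blow-up at points of twice differentiability is that of \cite{DF}. Iterating a harmonic approximation, with a tilt by the exponential of a trace-free matrix, is the plan of \cite{GO,OPR}, and it goes back to De Giorgi. Iterating uniform approximations by polynomials follows Caffarelli \cite{Caf89}. A related general result is Savin's theorem on flat viscosity solutions \cite{Sav}. It rests on a Harnack inequality, which we do not need.

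Section \ref{sect:prel} collects the standard facts that we quote and derives the equation. In Section \ref{sect:loc} we reduce Theorems \ref{thm:c} and \ref{thm:M} to two local statements, which are proved in Sections \ref{sect:holder} and \ref{sect:higher}.

\section{Notation and preliminaries}\label{sect:prel}

We treat the two theorems together. On a manifold we compute in charts, where $f$ and $g$ denote the densities with respect to Lebesgue measure. Balls $B_r$ are open and centered at the origin, matrices carry the operator norm, and $D_{xy}c=(\partial_{x_i}\partial_{y_j}c)_{ij}$.

A function $w$ is \emph{locally semiconvex} if, near each point, $w+C|x|^2$ is convex for some $C$. Let $\partial^-w$ be its subdifferential. By Alexandrov's theorem \cite[Theorem 14.25]{V}, $w$ is \emph{twice differentiable} at almost every $x$: it has a second order Taylor expansion at $x$, and
\begin{equation}\label{eq:alex}
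p=\nabla w(x)+D^2w(x)(x'-x)+o(|x'-x|)\qquad\text{for }p\in\partial^-w(x'),\quad x'\to x.
\end{equation}
The distributional Hessian of $w$ is the sum of the pointwise one and a nonnegative measure \cite[Sections 6.3--6.4]{EG}. In particular, $w$ is subharmonic if $\Delta w\ge0$ almost everywhere.

Let $\gamma:=(\Id,T)_\sharp(f\,dx)$ be the optimal plan. Its marginals are $f\,dx$ and $g\,dy$. Kantorovich duality \cite[Theorem 5.10]{V} provides functions $u,v$ with
\[
u(x)=\sup_y\{-c(x,y)-v(y)\},\qquad v(y)=\sup_x\{-c(x,y)-u(x)\},
\]
such that $u(x)+v(y)+c(x,y)=0$ for $\gamma$-a.e.\ $(x,y)$. Under \textbf{(C0)} they are finite and locally semiconvex in $X$ and $Y$. On a manifold they are finite almost everywhere. By \cite{FG}, each is locally semiconvex in the interior of the set where it is finite, and the rest of that set is null. In that case we let $X$ and $Y$ be these two interiors, which have full measure in $M$.

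Our main objects are the \emph{duality gap} and the \emph{contact set},
\[
G(x,y):=u(x)+v(y)+c(x,y)\ge0,\qquad \Gamma:=\{(x,y)\in X\times Y:\ G(x,y)=0\}.
\]
The function $G$ is continuous and $\gamma(\Gamma)=1$. Since $f,g>0$, almost every $x$ and almost every $y$ is a component of some contact point. From now on everything is symmetric in $x$ and $y$.

By \textbf{(C1)} and \textbf{(C3)}, the map $(x,y)\mapsto(x,-D_xc(x,y))$ is a diffeomorphism onto an open set. Its inverse is denoted by $(x,p)\mapsto(x,\cexp_x(p))$. On a manifold, $\cexp$ stands for the Riemannian exponential, with vectors and covectors identified by the metric. In both cases,
\begin{equation}\label{eq:cexp}
(x,y)\in\Gamma\quad\Longrightarrow\quad y=\cexp_x(p)\ \text{ for some }p\in\partial^-u(x).
\end{equation}
Indeed, $x$ minimizes $u+c(\cdot,y)$, so in $\R^n$ we can take $p=-D_xc(x,y)$. On a manifold we take the initial velocity $p$ of a minimizing geodesic $[0,1]\to M$ from $x$ to $y$, because $-p$ is a supergradient of $c(\cdot,y)$ at $x$ \cite[Proposition 6]{McC}.

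Wherever $c$ is of class $C^2$, we set
\[
J(x,y):=|\det D_{xy}c(x,y)|\,\frac{f(x)}{g(y)},\qquad
J^*(x,y):=|\det D_{xy}c(x,y)|\,\frac{g(y)}{f(x)}.
\]
The next two lemmas are forms of the well-known Jacobian equation. We include their proofs.

\begin{lemma}\label{lem:jac}
Let $(x,y)\in\Gamma$, with $u$ twice differentiable at $x$. Then:
\begin{enumerate}
\item[(a)] $c$ is of class $C^{2,\alpha}$ near $(x,y)$, and $N:=-D_{xy}c(x,y)$ is invertible;
\item[(b)] with $P:=D_{xx}G(x,y)\ge0$, all points $(x',y')\in\Gamma$ satisfy
\[
y'=y+N^{-1}P(x'-x)+o(|x'-x|)\qquad\text{as }x'\to x;
\]
\item[(c)] $\det P\ge J(x,y)$.
\end{enumerate}
The same holds with the variables exchanged, and with $N^T$ and $J^*$ in place of $N$ and $J$.
\end{lemma}

\begin{proof}
In $\R^n$, (a) is a hypothesis. On a manifold, \cite[Proposition 2.5]{CMS} states that if $x$ is in the cut locus of $y$, then the symmetric second difference quotients of $c(\cdot,y)$ at $x$ are unbounded below. This is excluded here, since $x$ minimizes $u+c(\cdot,y)$ and $u$ is twice differentiable at $x$. Off the cut locus $c$ is smooth and $-D_xc(x,\cdot)$ is a local inverse of $\exp_x$, so (a) follows.

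We have $P\ge0$ because $x$ minimizes $G(\cdot,y)$. If $(x',y')\in\Gamma$ and $x'\to x$, then $y'\to y$ by \eqref{eq:cexp}, \eqref{eq:alex}, and the continuity of $\cexp$. Hence $-D_xc(x',y')\in\partial^-u(x')$ for $x'$ near $x$. Expanding $D_xc$ at $(x,y)$ and using \eqref{eq:alex}, we get
\[
N(y'-y)=P(x'-x)+o(|x'-x|+|y'-y|),
\]
which gives (b).

Fix $\eta>0$. By (b), for small $r$ the plan $\gamma$ sends all the mass of $x+B_r$ into the set $E_r:=y+r\bigl(N^{-1}P(B_1)+B_\eta\bigr)$. Thus $\int_{x+B_r}f\le\int_{E_r}g$. Dividing by $|B_r|$ and letting $r\to0$, then $\eta\to0$, we obtain $f(x)\le g(y)\,|\det(N^{-1}P)|$. This is (c).
\end{proof}

We call $(x,y)\in\Gamma$ a \emph{good point} if $u$ is twice differentiable at $x$ and $v$ is twice differentiable at $y$. Since the marginals of $\gamma$ are absolutely continuous, $\gamma$-almost every point is good.

\begin{lemma}\label{lem:good}
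At a good point $(x,y)$ we have $P>0$ and $\det P=J(x,y)$. Moreover,
\begin{equation}\label{eq:square}
G(x+\xi,y+\eta)=\tfrac12\bigl|P^{1/2}\xi-P^{-1/2}N\eta\bigr|^2+o(|\xi|^2+|\eta|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q:=D_{yy}G(x,y)$. Combining Lemma \ref{lem:jac}(b) with its symmetric version, we get $\xi=N^{-T}QN^{-1}P\xi+o(|\xi|)$ as $\xi\to0$ in a dense set. So $P$ is invertible and $Q=N^TP^{-1}N$. The Taylor polynomial $\frac12P\xi\cdot\xi-\xi\cdot N\eta+\frac12Q\eta\cdot\eta$ of $G$ is then the square in \eqref{eq:square}. Finally, $\det P\det Q=(\det N)^2=JJ^*$, so equality holds in both $\det P\ge J$ and $\det Q\ge J^*$.
\end{proof}

\section{Localization and proof of the main theorems}\label{sect:loc}

Fix a good point $\bar z=(\bar x,\bar y)$. Let $W\subset X\times Y$ be a product of two closed balls centered at $\bar x$ and $\bar y$, on which $c\in C^{2,\alpha}$ and $D_{xy}c$ is invertible. We shall look at $G$ in affine coordinates that normalize the cost and the densities at a nearby contact point.

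\begin{definition}
A \emph{frame} of size $r>0$ at $z_0=(x_0,y_0)\in\Gamma\cap W$ is an affine map
\[
\Phi(x,y)=(\varphi(x),\psi(y))=(x_0+rAx,\ y_*+r\hat Ay),
\]
where $y_*$ may differ from $y_0$, such that $\Phi(B_2\times B_2)\subset W$ and
\begin{equation}\label{eq:frame}
A^TD_{xy}c(z_0)\hat A=-\Id,\qquad(\det A)^2J(z_0)=1.
\end{equation}
Its \emph{distortion} is the largest of $|A|,|A^{-1}|,|\hat A|,|\hat A^{-1}|$. Set $G_\Phi:=r^{-2}\,G\circ\Phi$. The frame is \emph{$\e$-flat} if
\begin{enumerate}
\item[(F1)] $\bigl|G_\Phi(x,y)-\frac12|x-y|^2\bigr|\le\e$ on $B_2\times B_2$;
\item[(F2)] every point of $\Gamma$ with first component in $\varphi(B_1)$, or with second component in $\psi(B_1)$, belongs to $\Phi(B_2\times B_2)$.
\end{enumerate}
\end{definition}

Note that \eqref{eq:frame} implies $(\det\hat A)^2J^*(z_0)=1$, and that (F2) implies $z_0\in\Phi(B_2\times B_2)$.

\begin{lemma}\label{lem:start}
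There is $K_0\ge1$ with the following property. Given $\e>0$, for every sufficiently small $r>0$ there is a neighborhood $\mathcal O$ of $\bar z$ such that each $z_0\in\Gamma\cap\mathcal O$ has an $\e$-flat frame of size $r$ and distortion at most $K_0$.
\end{lemma}

\begin{proof}
With $P$ and $N$ computed at $\bar z$, let $A:=P^{-1/2}$, $\hat A:=N^{-1}P^{1/2}$, and
\[
\bar\Phi(x,y)=(\bar\varphi(x),\bar\psi(y)):=(\bar x+rAx,\ \bar y+r\hat Ay).
\]
By Lemma \ref{lem:good}, \eqref{eq:frame} holds at $\bar z$. For small $r$ we have $\bar\Phi(B_3\times B_3)\subset W$, and \eqref{eq:square} gives $\bigl|G_{\bar\Phi}-\frac12|x-y|^2\bigr|\le\e/2$ on $B_3\times B_3$. Also, by Lemma \ref{lem:jac}(b) and its symmetric version, for small $r$ every contact point with first component in $\bar\varphi(B_{4/3})$ or second component in $\bar\psi(B_{4/3})$ lies in $\bar\Phi(B_{5/3}\times B_{5/3})$.

Fix such an $r$. For $z_0\in\Gamma$ near $\bar z$, replace the center $\bar z$ by $z_0$, multiply $A$ by $(J(\bar z)/J(z_0))^{1/(2n)}$, and define $\hat A$ by \eqref{eq:frame}. This gives a frame at $z_0$, which tends to $\bar\Phi$ as $z_0\to\bar z$. Since $G$ is continuous, this frame is $\e$-flat for $z_0$ close to $\bar z$. We can take for $K_0$ twice the distortion of $\bar\Phi$.
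\end{proof}

Starting from these frames, we show in Theorem \ref{thm:holder} that over a neighborhood of $\bar x$ the set $\Gamma$ is the graph of a map of class $C^{0,\beta}$ for all $\beta<1$. Under the hypotheses of (ii), we show in Theorem \ref{thm:higher} that $u$ and $v$ are of class $C^{k+2,\alpha}$ near $\bar x$ and $\bar y$. The main theorems follow at once.

\begin{proof}[Proof of Theorems \ref{thm:c} and \ref{thm:M}]
Let $(\bar x,\bar y)$ be a good point. Theorem \ref{thm:holder} and its symmetric version give open sets $U\ni\bar x$ and $V\ni\bar y$ such that $\Gamma\cap(U\times Y)$ and $\Gamma\cap(X\times V)$ are the graphs of maps $T_U:U\to Y$ and $T_V^*:V\to X$, of class $C^{0,\beta}$ for all $\beta<1$. If the hypotheses of (ii) hold for some $k$ and $\alpha$, we use Theorem \ref{thm:higher} to require also that $u\in C^2(U)$ and $v\in C^2(V)$. Replacing $U$ and $V$ by $U\cap T_U^{-1}(V)$ and $V\cap(T_V^*)^{-1}(U)$, we make the two maps inverse to each other.

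Let $X'$ and $Y'$ be the unions of the sets $U$ and $V$ over all good points. Each $x\in X'$ is in contact with exactly one $y$, and this $y$ lies in $Y'$. The same is true with the roles reversed. Hence $\Gamma\cap(X'\times Y')$ is the graph of a homeomorphism $X'\to Y'$ which, together with its inverse, is in $C^{0,\beta}_{\loc}$ for all $\beta<1$. This graph contains all good points, so it has full $\gamma$-measure. Therefore the homeomorphism agrees with $T$ almost everywhere, and the open sets $X'$ and $Y'$ have full measure. Taking their complements as $\Sigma_X$ and $\Sigma_Y$, we obtain (i).

Now let $k,\alpha$ be any pair as in (ii). By the choice of $U$ and $V$, every point of $\Gamma\cap(X'\times Y')$ is good. So Theorem \ref{thm:higher} gives $u\in C^{k+2,\alpha}_{\loc}(X')$ and $v\in C^{k+2,\alpha}_{\loc}(Y')$. By \eqref{eq:cexp} we have $T(x)=\cexp_x(\nabla u(x))$ in $X'$, and $\cexp$ is of class $C^{k+1,\alpha}_{\loc}$ by the inverse function theorem. Thus $T\in C^{k+1,\alpha}_{\loc}(X')$, and likewise $T^{-1}\in C^{k+1,\alpha}_{\loc}(Y')$.
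\end{proof}

\section{Harmonic approximation and $C^{0,\beta}$ regularity}\label{sect:holder}

The following lemma is the heart of the proof. It makes the argument based on \eqref{eq:idea} precise.

\begin{lemma}[Harmonic approximation]\label{lem:harm}
Let $\e,\delta\in(0,1]$, and let
\[
H(x,y)=\tfrac12|x-y|^2+a(x)+b(y)+e(x,y)\qquad\text{on }B_2\times B_2,
\]
where $a,b$ are locally semiconvex, $e\in C^2$, and $|e|,|De|,|D^2e|\le\delta$. Assume that $H\ge0$, that $\bigl|H-\frac12|x-y|^2\bigr|\le\e$, and that
\begin{enumerate}
\item[(H1)] for a.e.\ $x\in B_1$ there is $y\in B_2$ with $H(x,y)=0$ and $\det D_{xx}H(x,y)\ge1-\delta$;
\item[(H2)] for a.e.\ $y\in B_1$ there is $x\in B_2$ with $H(x,y)=0$ and $\det D_{yy}H(x,y)\ge1-\delta$.
\end{enumerate}
Then there is a harmonic function $h$ in $B_{1/2}$ such that $|h|\le C(\e+\delta)$ and
\begin{equation}\label{eq:harm}
\bigl|H(x,y)-\tfrac12|x-y|^2-h(x)+h(y)\bigr|\le C(\e^2+\delta)\qquad\text{on }B_{1/2}\times B_{1/2},
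\end{equation}
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We have $|a(x)+b(y)|\le\e+\delta$. After moving a constant from $b$ to $a$ so that $b(0)=0$, this gives $|a|,|b|\le2(\e+\delta)$.

\step{1}{Both functions are subharmonic}
For $x$ and $y$ as in (H1), the matrix $D_{xx}H(x,y)$ is nonnegative, because $x$ minimizes $H(\cdot,y)$. By the arithmetic--geometric mean inequality,
\[
n+\Delta a(x)+\Delta_xe(x,y)\ge n(1-\delta)^{1/n}\ge n(1-\delta).
\]
So $\Delta a\ge-2n\delta$ almost everywhere in $B_1$, and the same holds for $b$ by (H2). We add $\delta|x|^2$ to $a$ and $\delta|y|^2$ to $b$, and subtract both from $e$. This leaves $H$ unchanged. Now $a$ and $b$ are subharmonic in $B_1$, with $|a|,|b|\le C(\e+\delta)$ and $|e|,|De|\le C\delta$.

The function $w:=a+\sup_{B_1}|a|$ is nonnegative, subharmonic, and locally Lipschitz in $B_1$. Testing $\Delta w\ge0$ with $\zeta^2w$, where $\zeta$ is a cut-off function, gives Caccioppoli's inequality $\int\zeta^2|\nabla w|^2\le4\int w^2|\nabla\zeta|^2$. Doing the same for $b$, we get
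\begin{equation}\label{eq:cacc}
\int_{B_{3/4}}\bigl(|\nabla a|^2+|\nabla b|^2\bigr)\le C(\e+\delta)^2.
\end{equation}

\step{2}{Their sum is quadratically small}
For a.e.\ $x\in B_1$, both $a$ and $b$ are differentiable at $x$ and there are $p,q\in B_2$ with $H(x,p)=H(q,x)=0$. The conditions $D_xH(x,p)=0$ and $D_yH(q,x)=0$ give
\[
|p-x|\le|\nabla a(x)|+C\delta,\qquad|q-x|\le|\nabla b(x)|+C\delta.
\]
Since $H(q,p)\ge0$,
\[
H(x,x)\le H(x,x)+H(q,p)-H(x,p)-H(q,x)\le-(p-x)\cdot(q-x)+C\delta,
\]
because $a$ and $b$ cancel in the middle expression. Together with $H(x,x)\ge0$, this yields
\[
-C\delta\le a+b\le|\nabla a|^2+|\nabla b|^2+C\delta\qquad\text{a.e.\ in }B_1.
\]
As $a+b$ is continuous and subharmonic, the mean value inequality and \eqref{eq:cacc} imply
\begin{equation}\label{eq:gap}
|a+b|\le\sigma:=C(\e^2+\delta)\qquad\text{in }\overline B_{1/2}.
\end{equation}

\step{3}{Conclusion}
Let $h$ be the harmonic function in $B_{1/2}$ equal to $a$ on $\partial B_{1/2}$. Then $|h|\le C(\e+\delta)$ and $a\le h$. The function $b+h$ is subharmonic and at most $\sigma$ on $\partial B_{1/2}$, hence at most $\sigma$ in $B_{1/2}$. Using \eqref{eq:gap} again,
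\[
a\le h\le\sigma-b\le a+2\sigma.
\]
Thus $|a-h|\le2\sigma$ and $|b+h|\le\sigma$ in $B_{1/2}$, which proves \eqref{eq:harm}.
\end{proof}

We return to the setting of Section \ref{sect:loc}. Let $\kappa:=(1+\alpha)/2$, so that $\alpha<\kappa<1$, and let
\[
\omega(t):=\sup\left\{\Bigl|\frac{J(z)}{J(z')}-1\Bigr|+\Bigl|\frac{J^*(z)}{J^*(z')}-1\Bigr|:\ z,z'\in W,\ |z-z'|\le t\right\}.
\]
Since $J$ and $J^*$ are positive and continuous on $W$, we have $\omega(0^+)=0$.

\begin{lemma}[Improvement of flatness]\label{lem:step}
There are $\theta,\e_0\in(0,1)$ and $C_0\ge1$, depending only on $n$, $\alpha$, and $\|c\|_{C^{2,\alpha}(W)}$, such that the following holds. Let $z_0$ have an $\e$-flat frame $\Phi$ of size $r$ and distortion at most $K$, and assume that
\[
0<\e\le\e_0,\qquad\delta:=K^3r^\alpha+\omega(6Kr)\le\e_0.
\]
Then $z_0$ has a $(\theta^\kappa\e+C_0\delta)$-flat frame of size $\theta r$ and distortion at most $K\exp(C_0(\e+\delta))$.
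\end{lemma}

\begin{proof}
The constants $C$ and $C_1$, and those implicit in $O(\cdot)$, do not depend on $\theta$. We shall choose $\theta\le1/12$ first, and then $\e_0$ small in terms of $\theta$.

\step{1}{Lemma \ref{lem:harm} applies to $G_\Phi$}
The convex set $\Phi(B_2\times B_2)$ contains $z_0$ and has diameter at most $6Kr$. Let $R$ be the remainder in the second order Taylor expansion of $c$ at $z_0$, and let $e:=r^{-2}R\circ\Phi$. On $B_2\times B_2$,
\[
|D^ie|\le Cr^{-2}(Kr)^i(Kr)^{2+\alpha-i}\le C\delta,\qquad i=0,1,2.
\]
By \eqref{eq:frame}, the mixed term of the Taylor polynomial contributes to $G_\Phi$ the function $-x\cdot y$ plus a linear function of $x$. Each of the other terms depends on $x$ alone or on $y$ alone. Hence $G_\Phi=\frac12|x-y|^2+a(x)+b(y)+e(x,y)$, with $a$ and $b$ locally semiconvex.

For a.e.\ $x\in B_1$, the function $u$ is twice differentiable at $\varphi(x)$, and $\varphi(x)$ is the first component of a contact point. By (F2) this point is $\Phi(x,y)$ for some $y\in B_2$. By Lemma \ref{lem:jac}(c) and \eqref{eq:frame},
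\[
\det D_{xx}G_\Phi(x,y)\ge(\det A)^2J(\Phi(x,y))=\frac{J(\Phi(x,y))}{J(z_0)}\ge1-\delta.
\]
This is (H1), and (H2) follows in the same way from $(\det\hat A)^2J^*(z_0)=1$. So Lemma \ref{lem:harm} applies to $G_\Phi$, with $C\delta$ in place of $\delta$, and provides a harmonic function $h$.

\step{2}{The new frame}
Let $p:=\nabla h(0)$ and $S:=D^2h(0)$. Then $S$ is symmetric and trace-free, and
\[
|p|+|S|+\sup_{B_{1/4}}|D^3h|\le C(\e+\delta).
\]
Define
\[
\Lambda(x,y):=\bigl(\theta\exp(-S/2)x,\ p+\theta\exp(S/2)y\bigr),\qquad\Phi':=\Phi\circ\Lambda.
\]
If $\e_0$ is small, $\Lambda$ maps $B_2\times B_2$ into $B_{3\theta}\times B_{3\theta}\subset B_{1/4}\times B_{1/4}$. The matrices of $\Phi'$ are $A\exp(-S/2)$ and $\hat A\exp(S/2)$. They satisfy \eqref{eq:frame}, since $S$ is symmetric and $\det\exp(S/2)=1$. So $\Phi'$ is a frame at $z_0$, of size $\theta r$ and distortion at most $K\exp(|S|/2)$.

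\step{3}{The new frame is flatter}
If $(\xi,\eta)=\Lambda(x,y)$ lies in $B_2\times B_2$, then
\begin{equation}\label{eq:tilt}
\theta(x-y)=\exp(S/2)\xi-\exp(-S/2)(\eta-p)=\xi-\eta+p+\tfrac12S(\xi+\eta)+O\bigl((\e+\delta)^2\bigr).
\end{equation}
For $(x,y)\in B_2\times B_2$ we square this identity, and then use Taylor's formula for $h$ in $B_{3\theta}$:
\begin{align*}
\tfrac12\theta^2|x-y|^2
&=\tfrac12|\xi-\eta|^2+p\cdot(\xi-\eta)+\tfrac12S\xi\cdot\xi-\tfrac12S\eta\cdot\eta+O\bigl((\e+\delta)^2\bigr)\\
&=\tfrac12|\xi-\eta|^2+h(\xi)-h(\eta)+O\bigl(\theta^3\e+\e^2+\delta\bigr).
\end{align*}
Since $G_{\Phi'}(x,y)=\theta^{-2}G_\Phi(\xi,\eta)$, it follows from \eqref{eq:harm} that
\[
\bigl|G_{\Phi'}(x,y)-\tfrac12|x-y|^2\bigr|\le C_1\theta\e+C_1\theta^{-2}(\e^2+\delta)\qquad\text{on }B_2\times B_2.
\]
Choose $\theta$ so that $C_1\theta\le\theta^\kappa/2$, and then $\e_0$ so that $C_1\theta^{-2}\e_0\le\theta^\kappa/2$. For $C_0$ large, this gives (F1) for $\Phi'$ and the stated bound on the distortion.

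To check (F2), let $\Phi'(x,y)\in\Gamma$ with $x\in B_1$ or $y\in B_1$, and let $(\xi,\eta):=\Lambda(x,y)$. Then $\xi\in B_1$ or $\eta\in B_1$, so $(\xi,\eta)\in B_2\times B_2$ by (F2) for $\Phi$. Since $G_\Phi(\xi,\eta)=0$, (F1) for $\Phi$ gives $|\xi-\eta|\le\sqrt{2\e}$. By \eqref{eq:tilt}, $|x-y|\le C\theta^{-1}\sqrt{\e_0}<1$ if $\e_0$ is small. So both $x$ and $y$ lie in $B_2$.
\end{proof}

\begin{theorem}\label{thm:holder}
Let $(\bar x,\bar y)$ be a good point. There is an open neighborhood $U$ of $\bar x$ such that $\Gamma\cap(U\times Y)$ is the graph of a map $U\to Y$ which belongs to $C^{0,\beta}(U)$ for every $\beta<1$.
\end{theorem}

\begin{proof}
We iterate Lemma \ref{lem:step}, and then read off the H\"older bound from (F2).

\step{1}{The iteration}
Decrease $\e_0$, if necessary, so that $\exp(2C_0\e_0)\le\theta^{-\alpha/6}$. With $K_0$ as in Lemma \ref{lem:start} and $r_0>0$ to be chosen, set $r_j:=\theta^jr_0$ and define
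\begin{equation}\label{eq:rec}
\delta_j:=K_j^3r_j^\alpha+\omega(6K_jr_j),\qquad
\e_{j+1}:=\theta^\kappa\e_j+C_0\delta_j,\qquad
K_{j+1}:=K_j\exp\bigl(C_0(\e_j+\delta_j)\bigr).
\end{equation}
As long as $K_j\le K_0\theta^{-j\alpha/6}$, we have
\begin{equation}\label{eq:dj}
\delta_j\le d_j:=K_0^3r_0^\alpha\theta^{j\alpha/2}+\omega\bigl(6K_0r_0\theta^{j/2}\bigr)\le d_0.
\end{equation}
Fix $r_0$ so small that $C_0d_0\le(1-\theta^\kappa)\e_0$ and that Lemma \ref{lem:start} applies with $\e=\e_0$ and $r=r_0$. Let $\mathcal O$ be the neighborhood it provides. By induction, for all $j$ we have $K_j\le K_0\theta^{-j\alpha/6}$, $\delta_j\le d_j\le\e_0$, and $\e_j\le\e_0$. Lemma \ref{lem:step} therefore shows that
\begin{equation}\label{eq:frames}
\text{each $z_0\in\Gamma\cap\mathcal O$ has $\e_j$-flat frames of size $r_j$ and distortion at most $K_j$, for all $j\ge0$.}
\end{equation}
The sequences in \eqref{eq:rec} do not depend on $z_0$. Since $d_j\to0$, we have $\delta_j\to0$, hence $\e_j\to0$ and $K_{j+1}/K_j\to1$. Consequently,
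\begin{equation}\label{eq:K}
K_j\le C_\tau r_j^{-\tau}\qquad\text{for every }\tau>0.
\end{equation}

\step{2}{The H\"older bound}
By Lemma \ref{lem:jac}(b), there is an open ball $U\ni\bar x$, of diameter less than $r_0/K_0$, such that $\Gamma\cap(U\times Y)$ is contained in a compact subset of $\mathcal O\cap W$. The projection of $\Gamma$ is dense in $U$, so by compactness it contains $U$.

Let $(x_0,y_0)$ and $(x,y)$ belong to $\Gamma\cap(U\times Y)$. By (F2) for the $j$-th frame at $(x_0,y_0)$,
\[
|x-x_0|<r_j/K_j\quad\Longrightarrow\quad|y-y_0|\le4K_jr_j.
\]
If $x=x_0$, letting $j\to\infty$ gives $y=y_0$. Otherwise, choose $j$ with $r_{j+1}/K_{j+1}\le|x-x_0|<r_j/K_j$. Then \eqref{eq:K} gives
\[
|y-y_0|\le C'_\tau|x-x_0|^{(1-\tau)/(1+\tau)}
\]
for every $\tau\in(0,1)$, and the theorem follows.
\end{proof}

\section{$C^{2,\alpha}$ and higher regularity}\label{sect:higher}

For H\"older densities, the frames already constructed become flat at the sharp rate. To conclude we need two classical facts.

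The first is Campanato's characterization of H\"older spaces \cite{Cam}. Let $w$ be continuous in an open set $U$, and let $C,\rho_0>0$. Suppose that for each $x_0\in U$ and $\rho\le\rho_0$, the function $w$ is within $C\rho^{2+\alpha}$ of some polynomial of degree at most two on $U\cap(x_0+B_\rho)$. Then $w\in C^{2,\alpha}_{\loc}(U)$.

The second is the usual consequence of linear Schauder theory \cite[Lemma 17.16]{GT}. Let $w\in C^2$ solve $F(x,\nabla w,D^2w)=0$, where $F$ is elliptic at $w$ and of class $C^{k,\alpha}$ with $k\ge1$. Then $w\in C^{k+2,\alpha}_{\loc}$.

\begin{theorem}\label{thm:higher}
Let $(\bar x,\bar y)$ be a good point, near which $c\in C^{k+2,\alpha}$ and $f,g\in C^{k,\alpha}$, with $k\ge0$ and $\alpha\in(0,1)$. Then $u$ and $v$ are of class $C^{k+2,\alpha}$ in neighborhoods of $\bar x$ and $\bar y$, respectively.
\end{theorem}

\begin{proof}
We take $W$ small enough for these assumptions to hold on it, and we carry out the proof of Theorem \ref{thm:holder} with this value of $\alpha$.

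\step{1}{$C^{2,\alpha}$ regularity}
Now $\omega(t)\le Ct^\alpha$, so by \eqref{eq:dj} the sequence $\delta_j$ is summable. By \eqref{eq:rec}, so is $\e_j$, and therefore $K_j$ is bounded. Using \eqref{eq:rec} once more, we get $\delta_j\le Cr_j^\alpha$. Since $\kappa>\alpha$, it follows that
\[
\e_j=\theta^{\kappa j}\e_0+C_0\sum_{i<j}\theta^{\kappa(j-1-i)}\delta_i\le Cr_j^\alpha.
\]
Let $x_0\in U$, let $(x_0,y_0)\in\Gamma$, and let $(\varphi_j,\psi_j)$ be the frames given by \eqref{eq:frames} at this point. Since $\psi_j^{-1}(y_0)\in B_2$, (F1) yields
\[
\Bigl|G(x,y_0)-\tfrac12r_j^2\bigl|\varphi_j^{-1}(x)-\psi_j^{-1}(y_0)\bigr|^2\Bigr|\le Cr_j^{2+\alpha}\qquad\text{for }|x-x_0|<r_j/K_j.
\]
Recall that $u=G(\cdot,y_0)-c(\cdot,y_0)-v(y_0)$ and that $c\in C^{2,\alpha}(W)$. So, on this ball, $u$ is within $Cr_j^{2+\alpha}$ of a polynomial of degree at most two, with $C$ independent of $x_0$ and $j$. As $r_j=\theta^jr_0$ and $K_j$ is bounded, Campanato's criterion gives $u\in C^{2,\alpha}_{\loc}(U)$. By symmetry, $v$ is of class $C^{2,\alpha}$ near $\bar y$. This settles the case $k=0$.

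\step{2}{Higher regularity}
By Step 1 and \eqref{eq:cexp}, the point $(x,\cexp_x(\nabla u(x)))$ is good for every $x$ near $\bar x$. Hence Lemma \ref{lem:good} gives, at all such $x$,
\[
\det\Bigl(D^2u(x)+D_{xx}c\bigl(x,\cexp_x(\nabla u(x))\bigr)\Bigr)=J\bigl(x,\cexp_x(\nabla u(x))\bigr),
\]
and the matrix on the left is positive definite. This equation is elliptic at $u$, and it depends in a $C^{k,\alpha}$ way on $(x,\nabla u,D^2u)$. For $k\ge1$, Schauder theory gives $u\in C^{k+2,\alpha}$ near $\bar x$. The same argument applies to $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Caf89} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{Caf92} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{Cam} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137--160.

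\bibitem{CLLLW} S. Chen, Q.-R. Li, Y. Li, J. Liu, and X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. 121 (2015), 81--112; arXiv:1209.5640.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{F} A. Figalli, \emph{Regularity properties of optimal maps between nonconvex domains in the plane}, Comm. Partial Differential Equations 35 (2010), 465--479.

\bibitem{FG} A. Figalli and N. Gigli, \emph{Local semiconvexity of Kantorovich potentials on non-compact manifolds}, ESAIM Control Optim. Calc. Var. 17 (2011), 648--653.

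\bibitem{FK} A. Figalli and Y.-H. Kim, \emph{Partial regularity of Brenier solutions of the Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. 28 (2010), 559--565.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gol} M. Goldman, \emph{An $\e$-regularity result for optimal transport maps between continuous densities}, arXiv:2005.06785.

\bibitem{GHO} M. Goldman, M. Huesmann, and F. Otto, \emph{Quantitative linearization results for the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 74 (2021); arXiv:1905.09678.

\bibitem{GO} M. Goldman and F. Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1209--1233.

\bibitem{KO} L. Koch and F. Otto, \emph{Lecture notes on the harmonic approximation to quadratic optimal transport}, arXiv:2303.14462.

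\bibitem{Loe} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{McC} R. J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001), 589--608.

\bibitem{OPR} F. Otto, M. Prod'homme, and T. Ried, \emph{Variational approach to regularity of optimal transport maps: general cost functions}, Ann. PDE 7 (2021); arXiv:2007.11549.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{V} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
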